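\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Vs}{V^{\sharp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\im}{\operatorname{im}}
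\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Virtual Smoothings and Stable Cohomology]{Virtual Smoothings of
Singular Varieties and Deformation Stable Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banagl and Maxim asked for a cohomology theory of singular varieties that does
not change under smoothing. We construct one for all projective local complete
intersections $V$ whose sheaf $\cT^1_V$ is globally generated, with no
restriction on the singular locus. It is the cohomology of a canonical closed
symplectic manifold, which exists even when $V$ is not smoothable. The theory
satisfies the full K\"ahler package. Every projective smoothing of $V$ is
symplectomorphic to this manifold and has the same Hodge numbers. Neither
hypothesis can be dropped: already for normal crossings, the only linear
combinations of Hodge numbers that are always determined by the singular fiber
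are those of the $\chi(\Omega^p)$ and the $h^{0,q}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The intersection cohomology of a projective variety satisfies Poincar\'e
duality, hard Lefschetz and the Hodge--Riemann relations. It is defined whether
or not the variety has a small resolution, and it computes the cohomology of
each one that exists. In \cite{BM}, Banagl and Maxim asked for a theory that
stands in this relation to smoothings, and they anticipated that the
singularities would have to be restricted in some way. For a projective
hypersurface with one isolated singularity, they showed that the cohomology
$HI^\ast$ of Banagl's intersection space \cite{Ba} agrees with that of a
smoothing below the top degree exactly when the local monodromy is trivial. A
perverse sheaf and a mixed Hodge structure for such hypersurfaces were given in
\cite{BBM}. When the singularities are not isolated, intersection spaces may
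fail to exist \cite{AB}.

We answer the question for singular loci of any dimension. Let
$\cT^1_V=\mathcal{E}xt^1(\Omega_V,\cO_V)$ be the sheaf of local first order
deformations of $V$. Call a projective variety $V$ \emph{spanned} if it is a
local complete intersection and $\cT^1_V$ is generated by global sections.
The following projective varieties are spanned:
\begin{itemize}
\item those with isolated complete intersection singularities;
\item local complete intersections with globally generated normal bundle in a
smooth variety, such as all hypersurfaces and complete intersections in
projective space, and all reduced fibers of flat projective morphisms between
smooth varieties;
\item $d$-semistable normal crossing varieties.
\end{itemize}
A spanned variety need not be smoothable; see the surfaces in \cite{Ca1}. We
assume nothing about the deformation space of $V$, so different smoothings may
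lie on different components of it. Our first result is Theorem
\ref{thm.stability}. \\

\noindent\textbf{Theorem A.} {\it Let $V$ be spanned of dimension $n$ and let
$L$ be an ample line bundle on $V$. There is a closed symplectic $2n$-manifold
$(\Vs,\omega)$ with a map $r:\Vs\to V$ such that $[\omega]=r^\ast c_1(L)$. Its
symplectomorphism type depends only on $(V,L)$, and its diffeomorphism type
only on $V$. The general fiber of every smoothing of $(V,L)$ is
symplectomorphic to $(\Vs,\omega)$.} \\

We call $\Vs$ the \emph{virtual smoothing} of $V$. The assignment
$V\mapsto H^\ast(\Vs)$ is the desired theory. It has cup products and
Poincar\'e duality over the integers, and it is stable in every degree,
whatever the monodromy. In the same way one obtains stable versions of
$K$-theory, the fundamental group and Gromov--Witten invariants. The manifold
$\Vs$ comes with no complex structure. Nevertheless, Theorems
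\ref{thm.package} and \ref{thm.hodge} give the following. \\

\noindent\textbf{Theorem B.} {\it Let $V$ be spanned. Then $H^\ast(\Vs;\Q)$ is,
up to a shift, the hypercohomology of a self-dual mixed Hodge module on $V$.
The class $[\omega]$ satisfies hard Lefschetz, and the ring $H^\ast(\Vs;\C)$
admits a Hodge decomposition for which the Hodge--Riemann relations hold. The
resulting Hodge numbers depend only on $V$, and they equal those of every
smoothing of $V$.} \\

In particular, any two smoothings of a spanned variety are diffeomorphic and
have the same Hodge numbers. The second conclusion is not a consequence of the
first, since Hodge numbers are not diffeomorphism invariants \cite{KoS}. It is
classical that such statements fail for singularities which are not complete
intersections (Example \ref{ex.cone}). Without global generation they fail even
for the mildest nonisolated singularities, and Example \ref{ex.main} and Theorem
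\ref{thm.nogo} say what is left. \\

\noindent\textbf{Theorem C.} {\it There is a projective normal crossing
threefold with two components that has smoothings with $(b_2,b_3)=(5,2)$ and
with $(b_2,b_3)=(4,0)$. A rational linear combination of the Hodge numbers of
$n$-folds takes equal values on any two smoothings of each projective normal
crossing variety if, and only if, it is a combination of the $\chi(\Omega^p)$
and the $h^{0,q}$. The same classification holds for normal varieties with
canonical hypersurface singularities.} \\

To see the construction in a simple case, let $V$ consist of two smooth surfaces
meeting transversally along a curve, so that $V=\{xy=0\}$ in local coordinates
$(x,y,z)$. Here $\cT^1_V$ is a line bundle on the curve, and a section $\sigma$
gives local deformations
\[ xy=\tau\sigma(z). \]
They agree on overlaps only to first order in $\tau$, and in general they cannot
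be glued holomorphically. If $\sigma$ has simple zeros, however, the gradient of
the equation is at least of order $|\tau|$ along the solution set. Errors of
order $\tau^2$ are then harmless, and a partition of unity glues the pieces to a
symplectic manifold. The harder part is the comparison with an actual smoothing,
which may have contact of arbitrarily high order with the discriminant. For this
we blow up the plane formed by $\tau$ and the smoothing parameter, and pass from
one axis to the other along the exceptional curve. \\

For isolated singularities, the symplectic smoothing and its comparison with
algebraic smoothings are due to Catanese \cite{Ca2}, who glues in Milnor fibers.
For normal crossings with trivial $\cT^1_V$, there are the symplectic sums of
\cite{Go,FMZ}, and limit mixed Hodge structures were constructed without a
smoothing in \cite{St,Fu,GG}. These methods rest on Milnor balls or on explicit
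local models, and neither is available here. Global generation of $\cT^1_V$
appears, together with cohomology vanishing or a condition on the canonical
class, in the smoothability criteria of \cite{Tz,FFR}. Rana and Rollenske
\cite{RR} found surfaces with nonisolated hypersurface singularities that join
two different deformation types of smooth surfaces.

Several tools are borrowed. We use Verdier specialization \cite{Ve}, and the
invariance under the ambient tangent bundle that underlies the intrinsic normal
cone \cite{BF}; compare \cite{Sch}. Perturbation by a $C^\infty$ section is
familiar from the construction of virtual cycles. The flattening of conormal
spaces is an idea of Hironaka and Sabbah \cite{Sab}.

Mirror symmetry, which motivated \cite{BM}, suggests a reading of these results.
Theorem B corresponds to the theorem of Batyrev \cite{Bat} and Kontsevich that
crepant resolutions have equal Hodge numbers. Theorem C corresponds to Totaro's
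determination of the Chern numbers that are compatible with small resolutions
\cite{To}. One difference from $IH^\ast$ and $HI^\ast$ should be kept in mind:
the construction of $\Vs$ uses the algebraic structure of $V$, and not only its
topology. \\

\textbf{Notation.} Varieties are complex, reduced and pure dimensional, but may
be reducible. A \emph{smoothing} of $V$ is a flat projective morphism $X\to S$
to a smooth connected affine curve with a point $0$, such that $X_0=V$ and the
fibers $V_s$, $s\neq0$, are smooth. A smoothing of $(V,L)$ also carries a
relatively ample extension of $L$, and $V_s$ is given a K\"ahler form in the
corresponding class. We put $\Theta=H^0(V,\cT^1_V)$. \emph{General} means
belonging to a dense Zariski open subset. Cohomology has rational coefficients
unless indicated, and direct images are derived.

\section{Background on Local Complete Intersections}\label{sec.lci}

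Let $V$ be a projective local complete intersection of dimension $n$. Embed it
with codimension $c$ in a product $M$ of projective spaces, and put $m=n+c$. We
treat two situations together. In the \emph{constant case}, $S=\{0\}$ and $X=V$.
In the \emph{smoothing case}, $X\subset M\times S$ is a smoothing, and we shrink
$S$ so that it has a coordinate $s$ vanishing only at $0$.

Let $I$ be the ideal of $X$. A \emph{chart} is an affine open subset $U$ of some
$\C^m\times S\subset M\times S$, together with a map $f=f_s(x):U\to\C^c$ whose
components generate $I$. Fix finitely many charts covering $X$. The sheaf
$\cT^1_V$ is a quotient of the normal sheaf of $V$. In a chart it is the
cokernel of $df_0:\cO_V^m\to\cO_V^c$. A \emph{representative} of
$\sigma\in\Theta$ is a local holomorphic map $h$ from $M$ to $\C^c$ with class
$\sigma$. Let $\cN$ be the total space of the normal bundle of $V$. We call the
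affine subspaces $e+\im df_0(x)$ of its fibers \emph{orbits}.

Put $B=S\times\C$, with coordinates $b=(s,\tau)$. The deformation to the normal
cone is
\[ D=\operatorname{Spec}_{M\times S}\bigoplus_{k\in\mathbb{Z}}I^k\tau^{-k}
   \longrightarrow B, \]
where $I^k=\cO$ for $k\leq0$. In a chart its fibers are
\[ D_b=\{(x,e)\in\C^m\times\C^c \mid f_s(x)=\tau e\}. \]
Thus $D_b=M$ for $\tau\neq0$, while $D_{(s,0)}$ is the normal bundle of the
fiber of $X$ over $s$. The map $D\to B$ is smooth over $B-\{0\}$, and
$D_0=\cN$. For a vector $v\in\C^m$ and a $c\times c$ matrix $C$, the formula
\begin{equation}\label{eq.flow}
(x,e)\mapsto\Big(x+\tau v,\ e+\frac{f_s(x+\tau v)-f_s(x)}{\tau}
   +C\,(f_s(x)-\tau e)\Big)
\end{equation}
is holomorphic across $\tau=0$ and preserves each $D_b$. At $b=0$ it becomes the
automorphism
\[ \Phi_{v,C}(x,e)=\big(x,\ e+df_0(x)v+Cf_0(x)\big). \]

Let $\cA$ be the sheaf of complex valued $C^\infty$ functions. Its stalks are
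faithfully flat over those of $\cO$, by Malgrange's theorem
\cite[Chapter VI]{Ma}. A \emph{smooth equation} for $X$ is a $C^\infty$ complex
vector bundle $G$ of rank $c$ near $X$, with a section $\varphi$ whose
components generate $I\cA$. At a point of $X$, both $\varphi$ and $f$ are
minimal systems of generators of $I\cA$. So $G$ has local frames in which
$\varphi=f$, and we call them \emph{adapted}. By flatness,
$I\cA/I^2\cA=(I/I^2)\otimes\cA$. Hence $\varphi$ identifies the sections of $G$
modulo $I$ with the normal sheaf tensored with $\cA$. Restricting to $s=0$, we
get a surjection of fine sheaves from the smooth sections of $G$ onto
$\cT^1_V\otimes\cA$.

\begin{defn}
A \emph{lift} of $\sigma\in\Theta$ is a smooth section $g$ of $G$ that maps to
$\sigma\otimes1$.
\end{defn}

Lifts exist, by a partition of unity. In an adapted frame the condition says
that, along $s=0$,
\begin{equation}\label{eq.lift}
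g=h+df_0\cdot v+Cf_0,
\end{equation}
where $h$ represents $\sigma$ and $v$, $C$ are now smooth functions of $x$.

\begin{lemma}\label{lem.equation}
Smooth equations exist. Any two are isomorphic near $X$, and the isomorphism
takes lifts of $\sigma$ to lifts of $\sigma$.
\end{lemma}
\begin{proof}
Choose an algebraic vector bundle on $M\times S$ with a Hermitian metric, and a
section $\varphi$ of it whose components generate $I$. Near a point of $X$ we
have $\varphi=A_\alpha f$, with $A_\alpha$ a holomorphic matrix of rank $c$. Let
$P_\alpha$ be the orthogonal projection onto $\im A_\alpha$, and let $P$ be the
average of the $P_\alpha$ under a partition of unity. Along $X$, the image of
$A_\alpha$ is the normal bundle, independently of $\alpha$. So near $X$ the
eigenspaces of $P$ with eigenvalue greater than $1/2$ span a smooth subbundle
$G$ of rank $c$. It contains $\varphi$, since $P\varphi=\varphi$.

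Given two smooth equations, the local isomorphisms that match adapted frames
take one section to the other, and along $X$ they are the identity of the normal
bundle. Their average has the same two properties, so it is an isomorphism near
$X$. It preserves lifts, because these are defined in terms of $(G,\varphi)$
alone.
\end{proof}

\section{Background on Nearby Cycles}\label{sec.nearby}

We use Saito's mixed Hodge modules \cite{Sa1,Sa2}. Their functors are compatible
with those on the underlying constructible complexes, and a morphism is an
isomorphism if the underlying morphism is one. Let $u:Y\to\C$ be an algebraic
function with $Y-u^{-1}(0)$ smooth of dimension $d+1$. Write $i$ and $j$ for the
inclusions of $u^{-1}(0)$ and of its complement, $\psi_u$ for the unshifted
nearby cycle functor, and $N$ for the logarithm of the unipotent part of the
monodromy. We need four facts, with the usual conventions on signs and Tate
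twists. \\

\noindent (H1) Let $\LL_k$ be the direct image under $w\mapsto w^{k!}$ of the
$k$-th logarithm variation on $\C^\ast$, which has one unipotent Jordan block of
size $k+1$. These variations form an inductive system, and
$\psi_u\Q=\varinjlim_k i^\ast j_\ast u^\ast\LL_k$ as ind-objects of the derived
category of mixed Hodge modules. The product
$\psi_u\Q\otimes\psi_u\Q\to\psi_u\Q$ and its unit are morphisms of that
category. For an admissible variation $\cH$ on a punctured curve with local
coordinate $u$, the object $\varinjlim_k i^\ast j_\ast(\cH\otimes u^\ast\LL_k)$
is the limit mixed Hodge structure, placed in degree zero. It has the same
numbers $\dim\Gr_F^p$ as $\cH$. See \cite{Be}, \cite[\S5]{Sa3} and
\cite[\S3]{Tu}. \\

\noindent (H2) Say that a mixed Hodge module with a nilpotent endomorphism $N$
of type $(-1,-1)$ and a perfect pairing is a \emph{polarized limit of weight
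$d$} if its weight filtration is the monodromy filtration of $N$ centered at
$d$, the operator $N$ is skew, and $(\,\cdot\,,N^k\,\cdot\,)$ polarizes the
primitive part of $\Gr^W_{d+k}$ for all $k\geq0$. The module $\psi_u\Q[d]$ is of
this kind. Its pairing is the product followed by a morphism to the dualizing
complex \cite[\S\S5.1, 5.2, 5.4]{Sa1}. \\

\noindent (H3) Suppose that $Y$ is closed in $Y_1\times\C$ with $Y_1$ smooth,
that $u$ is the projection, and that $u$ is smooth over $\C^\ast$. Then the
characteristic variety of $\psi_u\Q$ in $T^\ast Y_1$ lies in the limit, as
$t\to0$, of the conormal bundles of the fibers $u^{-1}(t)$; see \cite{Gi} or
\cite[6.3.1, 6.4.4]{KS}. Restriction to a noncharacteristic submanifold of
codimension $c$, followed by the shift $[-c]$, takes a polarized limit of weight
$d$ to one of weight $d-c$. Indeed, on the module and all its subquotients it is
locally a composite of $c$ nearby cycle functors with trivial monodromy; see
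\cite[2.25]{Sa2} and \cite[\S5.2]{Sa1}. \\

\noindent (H4) Let $\mathcal{M}$ be a polarized limit of weight $n$ on a
projective variety $V$ with ample class $\ell$. For $k\geq0$, the map
$\ell^k:H^{-k}(V,\mathcal{M})\to H^k(V,\mathcal{M})$ is an isomorphism. The
kernel of $\ell^{k+1}$ on $H^{-k}(V,\mathcal{M})$ is a mixed Hodge structure
centered at $n-k$, polarized by $N$ and $(\,\cdot\,,\ell^k\,\cdot\,)$ in the
sense of \cite{CKS}. In fact, the $E_1$-term of the weight spectral sequence is
a polarized bigraded Hodge--Lefschetz structure by \cite[5.3.1]{Sa1}, and so is
$E_2=E_\infty$ by \cite[4.2.2]{Sa1} or \cite[4.5]{GN}.

\section{Deformation Invariance of the Virtual Smoothing}\label{sec.stability}

Fix a smooth equation $(G,\varphi)$ and a small relatively compact neighborhood
$\cU$ of $V$ in $M$ that deformation retracts onto $V$. For a lift $g$ and
$b=(s,\tau)$ near $0$, put
\[ Z_{b,g}=\{x\in\cU \mid \varphi(x,s)=\tau g(x,s)\}. \]
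This set is compact, and it approaches $V$ as $b\to0$.

\begin{thm}\label{thm.stability} (Stability Theorem.)
Let $V$ be spanned and embedded in a projective space by $L^a$. Let $\omega$ be
$1/a$ times the Fubini--Study form. In the constant case, let $g$ be a lift of a
general $\sigma\in\Theta$.
\begin{itemize}
\item[(a)] For small $\tau\neq0$, the set $\Vs:=Z_{\tau,g}$ is a closed
symplectic submanifold of dimension $2n$. Let $r:\Vs\to V$ be the restriction of
the retraction.
\item[(b)] The symplectomorphism type of $(\Vs,\omega)$ depends only on $(V,L)$.
Its symplectic deformation type depends only on $V$.
\item[(c)] For every smoothing of $(V,L)$, the fibers $V_s$ are symplectomorphic
to $(\Vs,\omega)$.
\end{itemize}
\end{thm}

In an adapted frame, $Z_{b,g}$ is the intersection of $D_b$ with the graph of
$g(\,\cdot\,,s)$. We therefore study the limits of tangent spaces of $D_b$. Work
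in a chart. For $b\neq0$, the conormal bundle $\Lambda_b$ of $D_b$ in
$\C^m\times\C^c$ consists of the covectors $\xi\,dx+\eta\,de$ with
\begin{equation}\label{eq.conormal}
(\xi,\eta)=(\lambda\,df_s(x),-\tau\lambda),\qquad\lambda\in(\C^c)^\ast.
\end{equation}
These bundles form a smooth family over $B-\{0\}$. In the smoothing case, the
flattening theorem \cite[5.2.2]{RG} gives a blow-up of $B$, with center
supported at $0$, over which the closure of the family is flat. As $B$ is a
smooth surface, this blow-up is dominated by a composite $B'\to B$ of point
blow-ups over $0$. We choose one $B'\neq B$ that works for all charts. In the
constant case the closure is already flat, and we put $B'=B$. In both cases the
reduced fiber $E\subset B'$ over $0$ is connected. For $b\in E$, let $\Lambda_b$
be the fiber of the closure. We also write $Z_{b,g}$ for $b\in B'$, using the
image of $b$ in $B$.

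\begin{lemma}\label{lem.limit}
Let $b\in E$.
\begin{itemize}
\item[(a)] $\Lambda_b$ is a finite union of conormal varieties of subvarieties
of $\cN$.
\item[(b)] Every $(\xi,\eta)\in\Lambda_b$ over $(x,e)$ satisfies
$\eta\,df_0(x)=0$.
\item[(c)] $\Lambda_b$ is invariant under all $\Phi_{v,C}$.
\end{itemize}
\end{lemma}
\begin{proof}
By flatness, $\Lambda_b$ is the limit of the conormal bundles along any smooth
curve through $b$ that is not contained in $E$. A one-parameter limit of
conormal varieties is a union of conormal varieties \cite{Kl}, which gives (a).
Part (b) is the limit of the identity $\eta\,df_s+\tau\xi=0$, which follows from
\eqref{eq.conormal}. The maps \eqref{eq.flow} preserve the conormal bundles and
converge with their derivatives to $\Phi_{v,C}$, whose inverse is
$\Phi_{-v,-C}$. This gives (c).
\end{proof}

For $b\in E$, call a lift $g$ \emph{$b$-transverse at $x\in V$} if the real
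linear form $\re(\xi+\eta\,dg_x)$ on $T_xM$ is nonzero for every nonzero
$(\xi,\eta)\in\Lambda_b$ over $(x,g(x))$. Here $g$ is restricted to $s=0$ and
written in an adapted frame. Call $g$ \emph{$b$-transverse} if this holds at all
$x\in V$.

\begin{lemma}\label{lem.transverse}
Let $b\in E$ and let $g$ be a lift of $\sigma$.
\begin{itemize}
\item[(a)] For $(\xi,\eta)\in\Lambda_b$ over $(x,g(x))$, the form
$\xi+\eta\,dg_x$ is complex linear.
\item[(b)] Whether $g$ is $b$-transverse at $x$ depends only on the germ of
$\sigma$ at $x$.
\item[(c)] If $V$ is spanned, then a general $\sigma$ is $b$-transverse.
\end{itemize}
\end{lemma}
\begin{proof}
Write $g$ as in \eqref{eq.lift}. Freeze $v$ and $C$ at their values $v_1$, $C_1$
at $x$, to get the holomorphic map $h_1=h+df_0\cdot v_1+C_1f_0$. Since
$f_0(x)=0$, we have
\[ g(x)=h_1(x),\qquad dg_x-(dh_1)_x=df_0(x)\circ dv_x. \]
By Lemma \ref{lem.limit}(b), $\eta\,dg_x=\eta\,(dh_1)_x$. This proves (a). The
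graph of $h_1$ is the image of the graph of $h$ under $\Phi_{v_1,C_1}$. By Lemma
\ref{lem.limit}(c), the condition for $g$ is thus equivalent to the condition
for $h$. Any representative $h$ may be used in \eqref{eq.lift}, in any adapted
frame. A change of chart replaces $f$ by $Af$ with $A$ holomorphic and
invertible, and $(x,e)\mapsto(x,Ae)$ matches both the $D_b$ and the
representatives. This proves (b).

For (c), fix a chart and let $U_0$ be its fiber over $s=0$. Choose algebraic
representatives $h_\sigma$ on $U_0$, linear in $\sigma$. By Lemma
\ref{lem.limit}(a), $\cN|_{V\cap U_0}$ has an algebraic Whitney stratification
such that $\Lambda_b$ lies in the union of the conormal bundles of the strata.
Since $\Theta$ generates $\cT^1_V$, the map
\[ U_0\times\Theta\times\C^m\longrightarrow U_0\times\C^c,\qquad
   (x,\sigma,v)\mapsto(x,\ h_\sigma(x)+df_0(x)v), \]
is a submersion wherever $x\in V$. So the preimages of the strata are smooth.
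Apply generic smoothness to their projections to $\Theta\times\C^m$. For general
$(\sigma,v)$, the graph of $h_\sigma+df_0\cdot v$ is then transverse to all
strata, and no nonzero element of $\Lambda_b$ vanishes on its tangent space. Now
use (b) and the finiteness of the set of charts.
\end{proof}

Part (c) is the only place where global generation is used. The open set it
provides depends on $b$, and a single $\sigma$ need not work along all of $E$.
For this reason we let $b$ and $\sigma$ vary together.

\begin{prop}\label{prop.family}
Let $V$ be spanned, and let $\Gamma$ be a finite dimensional complex vector
space of lifts that maps onto $\Theta$. Let $\omega$ be a closed $2$-form on $M$
that is positive on the complex lines in the Zariski tangent spaces of $V$. Then
\[ \cG=\{(b,g)\in E\times\Gamma \mid g\text{ is $b$-transverse}\} \]
has a connected open neighborhood $\cG'$ in $B'\times\Gamma$ such that the
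$Z_{b,g}$ with $(b,g)\in\cG'$, $b\notin E$, form a smooth fiber bundle of closed
$\omega$-symplectic $2n$-manifolds. All of them are symplectomorphic.
\end{prop}
\begin{proof}
The family of the $\Lambda_b$ is closed and conic, and $V$ is compact. So $\cG$
is open in $E\times\Gamma$. By Lemma \ref{lem.transverse}(c), each fiber of the
open map $\cG\to E$ contains a dense Zariski open subset of $\Gamma$, and is
therefore nonempty and connected. Since $E$ is connected, so is $\cG$.

Let $(b_i,g_i)\to(b,g)\in\cG$ with $b_i\notin E$, and let $x_i\in Z_{b_i,g_i}$.
After passing to a subsequence, $x_i\to x\in V$, and the conormal spaces of
$D_{b_i}$ at $(x_i,g_i(x_i,s_i))$ converge to a complex subspace
$\Pi\subset\Lambda_b$ of dimension $c$. The map
$(\xi,\eta)\mapsto\re(\xi+\eta\,dg_x)$ is injective on $\Pi$. So for large $i$
the corresponding map is injective on the conormal space of $D_{b_i}$. By
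\eqref{eq.conormal}, this says that $df_{s_i}-\tau_i\,dg_i$ is surjective at
$x_i$. Its kernel is the tangent space of $Z_{b_i,g_i}$. These kernels converge
to the common kernel of the forms $\xi+\eta\,dg_x$ with $(\xi,\eta)\in\Pi$,
which is a complex subspace by Lemma \ref{lem.transverse}(a). The limit lies in
$\ker df_0(x)$, because $df_{s_i}-\tau_i\,dg_i\to df_0(x)$. Hence $\omega$ is
nondegenerate on it.

It follows that each point of $\cG$ has a connected neighborhood over which,
away from $E$, the $Z_{b,g}$ form a proper submersion with symplectic fibers.
Let $\cG'$ be the union of these neighborhoods. It is a connected complex
manifold, so the complement of its proper analytic subset $\{b\in E\}$ is
connected. The class of $\omega$ on the fibers is locally constant, as it comes
from $M$. The theorems of Ehresmann and Moser finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.stability}]
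The constant case of Proposition \ref{prop.family} gives (a). Any two lifts lie
in a common $\Gamma$, so it also gives independence of $\tau$, $g$ and the
general $\sigma$. Independence of $(G,\varphi)$ follows from Lemma
\ref{lem.equation}.

To complete (b), consider embeddings of $V$ in projective spaces $M_1$, $M_2$ by
powers of $L_1$, $L_2$, with forms $\omega_1$, $\omega_2$. Near $V\subset M_1$,
choose a smooth extension $\theta_0$ and local holomorphic extensions
$\theta_\alpha$ of the map $V\to M_2$. Let $\theta(x)$ be the barycenter of the
points $\theta_\alpha(x)$, weighted by a partition of unity, in the affine space
$M_2-\theta_0(x)^\perp$. A barycenter is holomorphic in the points, and the
$\theta_\alpha$ agree modulo $I$. Therefore $\theta\equiv\theta_\alpha$ modulo
$I\cA$ for each $\alpha$. If $\varphi$ is a smooth equation for $V\subset M_1$,
it follows that
\[ (x,y)\mapsto(\varphi(x),\ y-\theta(x)) \]
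is a smooth equation for the diagonal embedding $V\subset M_1\times M_2$. Here
the difference is taken in the same affine space. The class of a section in
$\cT^1_V\otimes\cA$ is that of its first component. So $(g,0)$ is a lift of
$\sigma$ if $g$ is. The resulting manifold $Z'$ is the graph of $\theta$ over
the virtual smoothing $Z_1\subset M_1$. Exchanging the factors gives a graph
$Z''$ over $Z_2\subset M_2$.

All convex combinations of the pullbacks of $\omega_1$ and $\omega_2$ satisfy
the hypothesis of Proposition \ref{prop.family} on $M_1\times M_2$. By that
proposition and Lemma \ref{lem.equation},
\[ (Z_1,\omega_1)\cong(Z',\omega_1)\cong(Z'',\omega_1),\qquad
   (Z'',\omega_2)\cong(Z_2,\omega_2). \]
For small $\tau$, the segment from $\omega_1$ to $\omega_2$ consists of
symplectic forms on $Z''$, by the convergence of tangent spaces shown above. If
$L_1=L_2$, these forms are cohomologous near $V$, and Moser's theorem applies.
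This proves (b).

For (c), embed the smoothing in $\PP^m\times S$ by a power of its polarization.
Let $A_0,A_1\subset B'$ be the strict transforms of $\{s=0\}$ and $\{\tau=0\}$.
Both meet $E$, and $\cG$ maps onto $E$. So the family of Proposition
\ref{prop.family} has members with $b\in A_0-E$ and $g$ general, which are
virtual smoothings. It also has members with $b\in A_1-E$, which are fibers
$V_s$. Finally, Moser's theorem shows that neither $s\neq0$ nor the K\"ahler
form within its class matters.
\end{proof}

\section{The K\"ahler Package}\label{sec.package}

A lift is not holomorphic, so we need an algebraic substitute for it. By
Jouanolou's device \cite{Jo}, there is a Zariski locally trivial bundle of
affine spaces $p:J\to V$ with $J$ affine. On $J$, the section $p^\ast\sigma$
lifts to a section of the pulled back normal bundle. This is an algebraic map
\[ \gamma:J\longrightarrow\cN \]
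over $V$, which we choose to be linear in $\sigma$. A lift $g$ of $\sigma$
restricts to a continuous section $g:V\to\cN$. For $y\in J$, the points
$\gamma(y)$ and $g(p(y))$ lie in the same orbit.

Let $D'=D\times_BB'$. Its part over $E$ is $\cN\times E$. We keep the letters
$p$, $\gamma$, $g$ for the products of these maps with the identity of $E$, and
write $\pr$ for projections to $E$. Let $O\subset B'$ and $\Omega\subset O-E$ be
open, and let $\LL$ be a local system on $\Omega$, possibly of infinite rank. We
write $j$ for the inclusion $\Omega\to O$ and for its base changes, and we
suppress pullbacks of $\LL$. Using $j:D'|_\Omega\to D'|_O$, put
\[ K(\LL)=(j_\ast\LL)|_{\cN\times(E\cap O)},\qquad
   C(\LL)=\pr_\ast\gamma^\ast K(\LL). \]
If $O$ and $\Omega$ are Zariski open and $\LL$ is an admissible variation, these
are complexes of mixed Hodge modules. The next result says that $C(\LL)$ behaves
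as if the $Z_{b,g}$ formed an algebraic family.

\begin{prop}\label{prop.compare}
Let $g$ be $b_0$-transverse and let $O$ be a small neighborhood of $b_0\in E$.
Let $q:\cZ\to O$ be the proper family of the $Z_{b,g}$, and put
$\VV=(q_\ast\Q)|_\Omega$, a complex with locally constant cohomology. Then
$\gamma^\ast K(\LL)\cong p^\ast g^\ast K(\LL)$, and
\begin{equation}\label{eq.compare}
g^\ast K(\LL)\cong(j^{\cZ}_\ast\LL)|_{V\times(E\cap O)},\qquad
C(\LL)\cong\big(j_\ast(\VV\otimes\LL)\big)|_{E\cap O},
\end{equation}
where $j^{\cZ}$ is the inclusion of $\cZ|_\Omega$ in $\cZ$. These isomorphisms
respect products. They also hold, compatibly with base change, after restriction
to a smooth curve through $b_0$ not contained in $E$.
\end{prop}
\begin{proof}
Fix a point $(x,e)$ of $\cN$, and let $v$ range over a complement of
$\ker df_0(x)$. The commuting flows \eqref{eq.flow} exhibit $D'$, locally and
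over $B'$, as a product with a small ball of such $v$. Hence the cohomology
sheaves of $K(\LL)$ are locally constant along orbits. The straight line
homotopy from $\gamma$ to $gp$ moves each point inside one orbit. By
\cite[2.7.8]{KS}, the pullback of $K(\LL)$ under this homotopy is constant in
the direction of the interval. This gives the first assertion.

Define $\kappa:\cZ\to D'$ in adapted frames by $(x,b)\mapsto(x,g(x,s),b)$. This
does not depend on the frame: for $\tau\neq0$ a point of $D_b$ is determined by
$x$, and for $\tau=0$ the bundle $G|_X$ is the normal bundle. The map $\kappa$
equals $g$ over $E$. Locally it identifies $\cZ$ with the zero set in $D'$ of
$\rho=e-g(x,s)$.

Let $z\in\kappa(\cZ)$ lie over $b_1\in E\cap O$. Since $O$ is small, $g$ is
$b_1$-transverse. We claim that near $z$, for $b\notin E$, the restriction of
$d\rho$ to the tangent spaces of $D_b$ has a right inverse of norm at most a
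constant $R$. Otherwise, in the limit, a nonzero real covector
$\re(\mu\,d\rho)$ would vanish on a limit of these tangent spaces. It would then
be the real part of an element of $\Lambda_{b_1}$. As it vanishes on the graph
of $g$, this contradicts transversality.

Let $\zeta$ be the vector field of least norm along the $D_b$, $b\notin E$, with
$d\rho(\zeta)=-\rho$. Its flow multiplies $\rho$ by $\exp(-t)$, and a trajectory
has length at most $R$ times the initial value of $|\rho|$. So the flow
converges uniformly as $t\to\infty$. For each neighborhood $U_1$ of $z$ there is
thus a smaller one $U_2$, such that the flow deforms $U_2|_\Omega$ inside
$U_1|_\Omega$ into $\{\rho=0\}$. The deformation fixes $b$ and is stationary on
$\{\rho=0\}$. Therefore restriction induces an isomorphism
\[ \varinjlim_{U_1}H^\ast(U_1|_\Omega;\LL)\cong
   \varinjlim_{U_1}H^\ast(U_1|_\Omega\cap\{\rho=0\};\LL). \]
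This says that the base change morphism for $\kappa$ is the first isomorphism of
\eqref{eq.compare}. The second follows from $p_\ast p^\ast=\operatorname{id}$,
proper base change for $q$, and the projection formula. The morphisms used are
natural and multiplicative. Since the flow fixes $b$, the argument applies over
a curve as well.
\end{proof}

Now take the constant case, and let $\sigma$ be general. Let $\Sp=\psi_\tau\Q_D$
be the Verdier specialization of $\Q_M$, and define a complex of mixed Hodge
modules on $V$ by
\[ \Psi=p_\ast\gamma^\ast\Sp. \]
Apply Proposition \ref{prop.compare} to the direct image of $\Q$ from the
universal cover of the punctured disc. It identifies the complex underlying
$\Psi$ with the nearby cycles of the topological family $\cZ$. Hence
\begin{equation}\label{eq.ring}
H^\ast(\Vs)\cong H^\ast(V,\Psi)=H^\ast(J,\gamma^\ast\Sp)
\end{equation}
as rings. This puts a mixed Hodge structure $(W,F)$ and an operator $N$ on
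$H^\ast(\Vs)$.

\begin{thm}\label{thm.package}
Let $V$ be spanned, let $\sigma$ be general, and put $\ell=[\omega]$.
\begin{itemize}
\item[(a)] $\Psi[n]$ is a mixed Hodge module and a polarized limit of weight
$n$. Its pairing induces the Poincar\'e pairing of $\Vs$.
\item[(b)] The cup product and $r^\ast:H^\ast(V)\to H^\ast(\Vs)$ are morphisms
of mixed Hodge structures.
\item[(c)] For all $k\geq0$, the map $\ell^k:H^{n-k}(\Vs)\to H^{n+k}(\Vs)$ is an
isomorphism.
\item[(d)] For $y\gg0$, the filtration $\exp(iyN)F$ defines a pure Hodge
structure of weight $k$ on each $H^k(\Vs)$. These structures are compatible with
the cup product, $\ell$ has type $(1,1)$, and the Hodge--Riemann relations hold.
\item[(e)] Their Hodge numbers $h^{p,q}(\Vs)=\dim\Gr_F^pH^{p+q}(\Vs;\C)$ depend
only on $V$.
\end{itemize}
\end{thm}
\begin{proof}
(a) By Proposition \ref{prop.compare}, the morphism
$p^\ast\Psi\to\gamma^\ast\Sp$ is an isomorphism. Pull it back by a Zariski local
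section of $p$. This gives $\Psi\cong h^\ast\Sp$ locally, where $h$ is an
algebraic representative of $\sigma$. By Lemma \ref{lem.transverse} and (H3),
the graph of $h$ is noncharacteristic for $\Sp$. By (H2) and (H3), $\Psi[n]$ is
therefore locally a polarized limit of weight $m-c=n$, for the globally defined
$N$.

It remains to see that the local pairings come from a global one. The part of
$\cZ$ over $\tau>0$ is a manifold, oriented by $\omega$ and $\tau$. The boundary
of its fundamental class gives a morphism $t$ from $\Psi[2n]$ to the dualizing
complex of $V$, which induces integration over $\Vs$. The product followed by
$t$ is a global pairing that induces the Poincar\'e pairing. Each local pairing
is also the product followed by a morphism $t'$ to the dualizing complex, and
$t'=t$ on the smooth locus of $V$. By local self-duality, $t-t'$ is a section of
$\cH^0(\Psi)$. Its support has dimension less than $n$, so it vanishes by the
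cosupport condition for the perverse sheaf $\Psi[n]$.

(b) This follows from (H1) and \eqref{eq.ring}, since $r^\ast$ is induced by the
unit $\Q_V\to\Psi$.

(c), (d) Apply (H4) to $\Psi[n]$. This gives (c), and shows that the primitive
parts are mixed Hodge structures polarized by $N$. By
\cite[Corollary 3.13]{CKS}, such a structure defines a nilpotent orbit: the
filtration $\exp(iyN)F$ is a polarized pure Hodge structure for $y\gg0$. The
monodromy is a ring automorphism fixing the image of $r^\ast$. So $N$ is a
derivation with $N\ell=0$, and $\exp(iyN)$ is a ring automorphism fixing $\ell$.
With (b) and the Lefschetz decomposition, this gives (d).

(e) Given two choices $(J,\gamma)$ and $(J',\gamma')$, consider the map
$J\times_VJ'\times\C\to\cN$ given by $(1-w)\gamma+w\gamma'$. It stays within
orbits. The resulting comparison maps on cohomology are morphisms of mixed Hodge
structures, and they are bijective by the first paragraph of the proof of
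Proposition \ref{prop.compare}. For two embeddings, the deformation space of
$V\subset M_1\times M_2$ is smooth over that of $V\subset M_i$ along $\tau=0$.
So its specialization sheaf is a pullback, and \eqref{eq.ring} does not change.
Finally, let $\sigma$ vary, and push the pullback of $\Sp$ forward along
$J\times\Theta\to\Theta$. By generic base change, the groups \eqref{eq.ring}
form a variation of mixed Hodge structure on a dense Zariski open subset of
$\Theta$. There the Hodge numbers are constant.
\end{proof}

\section{Deformation of Singularities and Hodge Numbers}\label{sec.hodge}

The manifolds that join $\Vs$ to $V_s$ in Proposition \ref{prop.family} are not
complex. Their cohomology still gives rise to a variation of mixed Hodge
structure on each component of the exceptional curve, and we compare these
variations at the points where components meet.

\begin{thm}\label{thm.hodge}
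If $V$ is spanned, then $h^{p,q}(V_s)=h^{p,q}(\Vs)$ for every smoothing of $V$
and all $p,q$.
\end{thm}
\begin{proof}
We are in the smoothing case. The divisor $A_0\cup E\cup A_1$ in $B'$ is
connected and has simple normal crossings. Choose a chain
$A_0,E_1,\ldots,E_d,A_1$ of its components, with consecutive members meeting at
the points $b_0,\ldots,b_d$. Choose a rational function $u_i$ on $B'$ that is a
local equation for $E_i$ at both $b_{i-1}$ and $b_i$. Multiplying by units of
the semilocal ring of these points, we may assume that
\[ u_1|_{A_0}=\tau,\qquad u_d|_{A_1}=s. \]
Let $\sigma$ be general. By Lemma \ref{lem.transverse}(c), it is
$b_i$-transverse for all $i$.

On the Zariski open subset of $E_i$ where $u_i$ is a local equation for $E$, put
\[ C_i=\pr_\ast\gamma^\ast\psi_{u_i}\Q_{D'}=\varinjlim_k C(u_i^\ast\LL_k), \]
using (H1). This is a bounded complex of mixed Hodge modules. So on a dense open
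subset of $E_i$, each $\cH^a(C_i)$ is an admissible variation of mixed Hodge
structure. Let $h_i$ be the collection of the ranks of $\Gr_F^p\cH^a(C_i)$, for
all $p$ and $a$.

\emph{Step 1: $h_i=h_{i+1}$.} Put $b=b_i$, $u=u_i$ and $v=u_{i+1}$. Near $b$ we
have $E=\{uv=0\}$. With $\Omega=\{uv\neq0\}$, form the complexes of mixed Hodge
modules
\[ C_{k,l}=C(u^\ast\LL_k\otimes v^\ast\LL_l). \]
Let $\iota$ be the inclusion of $E_i-\{b\}$ in $E_i$. We claim that near $b$ the
adjunction morphism
\begin{equation}\label{eq.corner}
C_{k,l}|_{E_i}\longrightarrow\iota_\ast\iota^\ast(C_{k,l}|_{E_i})
  =\iota_\ast\big(C(u^\ast\LL_k)\otimes v^\ast\LL_l\big)
\end{equation}
is an isomorphism. The equality is the projection formula. By Proposition
\ref{prop.compare}, the complex underlying $C_{k,l}$ is the restriction to $E$
of $j_\ast\mathbb{K}$, where $\mathbb{K}$ has locally constant cohomology on a
product of two punctured discs. The stalks at $b$ of both sides of
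\eqref{eq.corner} are then the cohomology of $\mathbb{K}$ on a torus
$|u|=|v|=\epsilon$. This proves the claim.

Take stalks at $b$, and pass to the limit first in $k$ and then in $l$. By (H1),
applied to the cohomology sheaves of $C_i$, we find that
\[ \varinjlim_{k,l}\cH^a(C_{k,l})_b \]
is the limit mixed Hodge structure of $\cH^a(C_i)$ at $b$. The expression is
symmetric in $u$ and $v$. So it is also the limit mixed Hodge structure of
$\cH^a(C_{i+1})$ at $b$, and $h_i=h_{i+1}$.

\emph{Step 2: the ends of the chain.} Near $b_0$ we have $E=\{u_1=0\}$, and
$A_0$ is a transversal disc. By Proposition \ref{prop.compare}, the complex
underlying $C(u_1^\ast\LL_k)$ is the restriction to $E$ of $j_\ast\mathbb{K}$,
where now $\mathbb{K}$ has locally constant cohomology on the product of a
punctured disc and a disc. So this complex has locally constant cohomology near
$b_0$, and its formation commutes with base change to $A_0$. The base change
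morphism is defined for mixed Hodge modules. In the limit, $\cH^a(C_1)$ is
therefore a variation of mixed Hodge structure near $b_0$, with fiber
\[ H^a(J,\gamma^\ast\psi_\tau\Q_{D'|_{A_0}})=H^a(J,\gamma^\ast\Sp)=H^a(\Vs) \]
at $b_0$. Thus $h_1$ consists of the Hodge numbers of $\Vs$.

The same argument applies at $b_d$. Here $D'|_{A_1}$ is the normal bundle of
$X$, which is smooth over $X$. So its nearby cycles are the pullback of
$\psi_s\Q_X$, and the fiber of $\cH^a(C_d)$ at $b_d$ is
\[ H^a(J,p^\ast\psi_s\Q_X)=H^a(V,\psi_s\Q_X). \]
This is the limit mixed Hodge structure of the smoothing. Thus $h_d$ consists of
the Hodge numbers of $V_s$, and $h_1=h_d$ by Step 1.
\end{proof}

\section{Examples: The Limits of Stability}\label{sec.examples}

\begin{example}\label{ex.hi} {\it Intersection spaces.}\\
Let $V\subset\PP^{n+1}$, $n\geq3$, be a hypersurface with one isolated
singularity and local monodromy operator $T$. By Theorem \ref{thm.stability} and
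\cite[Section 4]{BM}, the groups $HI^i(V)$ and $H^i(\Vs)$ have the same rank for
$i\neq n,2n$, and
\[ b_n(\Vs)=\dim HI^n(V)+\operatorname{rk}(T-1). \]
The virtual smoothing thus supplies the missing middle classes and the
fundamental class. Our theorems apply to all smoothings of $V$, including those
that are not families of hypersurfaces.
\end{example}

\begin{example}\label{ex.cone} {\it A cone.}\\
The del Pezzo surface of degree $6$ is a hyperplane section both of
$(\PP^1)^3\subset\PP^7$ and of the flag threefold in $\PP^7$. Both threefolds
therefore degenerate to the projective cone over this surface; compare
\cite{KP}. They have $b_2=3$ and $b_2=2$. The cone has an isolated singularity,
so its sheaf $\cT^1$ is globally generated. Hence the complete intersection
hypothesis cannot be dropped.
\end{example}

\begin{example}\label{ex.main} {\it Conic bundles.}\\
Let $Y\to S=\C$ be the standard family of ruled surfaces with $Y_0=\mathbb{F}_2$
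and $Y_s=\PP^1\times\PP^1$ for $s\neq0$. Let $\Sigma\subset Y_0$ be the section
with $\Sigma^2=-2$, and let $R$ be a fiber. On $Y_s$ the two rulings have
classes $R$ and $\Sigma+R$. Let $\cK$ be the line bundle on $Y$ of class
\[ 3\Sigma+4R=\Sigma+(2\Sigma+4R)=3(\Sigma+R)+R. \]
A general member of $|2\Sigma+4R|=|-K_{Y_0}|$ is an elliptic curve disjoint from
$\Sigma$. So there is a section $\alpha$ of $\cK|_{Y_0}$ whose divisor is the
disjoint union of a smooth rational curve and an elliptic curve. On $Y_s$,
$s\neq0$, the bundle has bidegree $(3,1)$, and its general divisor is a smooth
rational curve. Choose a section $\beta$ of $\cK$ on $Y$ with such a divisor on
the general fiber. Dividing by a power of $s$, we may assume that
$\beta_0=\beta|_{Y_0}\neq0$.

For a section $k$ of $\cK$, consider
\[ Q(k)=\{xy=kz^2\} \]
in the $\PP^2$-bundle whose coordinates $x$, $y$, $z$ take values in $\cK$,
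$\cO$, $\cO$. Over a surface $Y_s$ on which $k$ has a smooth divisor $\Delta$,
the projection to $(y:z)$ exhibits $Q(k)$ as the blow-up of $Y_s\times\PP^1$
along $\Delta\times\{y=0\}$. Writing $P=\sum h^{p,q}u^pv^q$, we get
\[ P(Q(k))=(1+uv)^3+uv\,P(\Delta). \]

The threefold $V=Q(0)$ over $Y_0$ is a union of two $\PP^1$-bundles, which meet
transversally along a copy of $Y_0$. After shrinking $S$, it has the two
smoothings
\[ Q(s\alpha)\ \text{over }Y_0\times S,\qquad Q(s\beta)\ \text{over }Y. \]
The Hodge polynomials of their general fibers differ by
\begin{equation}\label{eq.difference}
uv(1+u)(1+v),
\end{equation}
and their Betti numbers are as follows:
\[ \begin{array}{|c|c|c|c|} \hline
 & b_2 & b_3 & b_4 \\ \hline\hline
Q(s\alpha) & 5 & 2 & 5 \\ \hline
Q(s\beta)  & 4 & 0 & 4 \\ \hline
\end{array} \]
An ample line bundle on the $\PP^2$-bundle over $Y_0$ extends to both families,
so fixing a polarization of $V$ does not help. Here $\cT^1_V\cong\cK|_{Y_0}$,
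which fails to be globally generated along $\Sigma$.

The same general fibers occur, up to deformation, in the smoothings
$Q(\beta_0+s\alpha)$ and $Q(\beta)$ of the normal threefold $V'=Q(\beta_0)$. The
singularities of $V'$ have the form $xy=\beta_0$. They are compound Du Val, and
hence canonical.
\end{example}

This one example accounts for every failure of stability among linear
combinations of Hodge numbers.

\begin{thm}\label{thm.nogo}
Let $\lambda$ be a rational linear combination of Hodge numbers, regarded as a
function on smooth projective $n$-folds. The following are equivalent.
\begin{itemize}
\item[(a)] For each projective normal crossing variety, $\lambda$ takes the same
value on all of its smoothings.
\item[(b)] The same holds for each normal projective variety with canonical
hypersurface singularities.
\item[(c)] $\lambda$ is a linear combination of the $\chi(\Omega^p)$ and the
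$h^{0,q}$.
\end{itemize}
\end{thm}
\begin{proof}
Assume (c), and let $X\subset M\times S$ be a smoothing of a variety $V$ of
either kind. The class $[\Omega_M|_X]-[I/I^2]$ in $K^0(X)$ restricts to the
class of the cotangent sheaf on every fiber, including $V$. By flatness, the
Euler characteristics of its exterior powers are constant. So
$\chi(\Omega^p_{V_s})$ depends only on $V$. Both kinds of singularities are Du
Bois, and therefore $h^q(V_s,\cO)=h^q(V,\cO)$; see \cite{DJ,KK}. This gives (a)
and (b).

For the converse, let $\mathcal{P}_n$ be the space of rational polynomials with
\[ P(u,v)=P(v,u)=(uv)^nP(1/u,1/v). \]
By \cite{KoS}, it is spanned by the Hodge polynomials of smooth projective
$n$-folds. We regard $\lambda$ as a linear form on $\mathcal{P}_n$. Suppose that
all $\chi(\Omega^p)$ and $h^{0,q}$ vanish on $P\in\mathcal{P}_n$, that is,
$P(u,-1)=P(0,v)=0$. By symmetry, $P$ is divisible by the polynomial
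\eqref{eq.difference}, which lies in $\mathcal{P}_3$. The quotient lies in
$\mathcal{P}_{n-3}$, a space which is zero for $n<3$.

Now multiply the families of Example \ref{ex.main} by a smooth projective
variety $Y'$ of dimension $n-3$. Either of (a) and (b) shows that $\lambda$
vanishes on $uv(1+u)(1+v)P(Y')$. So $\lambda$ vanishes on the common kernel of
the $\chi(\Omega^p)$ and the $h^{0,q}$, and this is (c).
\end{proof}

Taking $Y'=\PP^{n-3}$, we see that in each dimension $n\geq3$ there is a normal
crossing variety with two smoothings whose Betti numbers differ in every degree
from $2$ to $2n-2$.

\end{document}
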